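\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\HH{\mathsf H}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[The stochastic coalescent beyond gelation]{The stochastic coalescent beyond gelation: stable uniqueness, sharp rates and a central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A functional central limit theorem is proved for the stochastic coalescent, valid at and after the gelation time, for a class of coagulation kernels containing homogeneous kernels of every degree greater than one. For a larger class, the optimal exponent in the rate of convergence to Smoluchowski's equation is found. Global uniqueness and the hydrodynamic limit are shown to hold on an open set of gelling kernels.
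\end{abstract}

\maketitle

\section{Introduction}

When large clusters in a coagulating system react quickly enough, a positive fraction of the mass reaches macroscopic size in finite time. This is gelation. There are two standard mean-field descriptions of such a system. In the \emph{stochastic coalescent} of Marcus and Lushnikov, each pair of particles, of masses $x$ and $y$, merges at rate $K(x,y)/N$, where $N$ is the volume. In Smoluchowski's description, the concentrations $\mu_t(z)$ of particles of mass $z\in\N=\{1,2,\dots\}$ solve
\begin{equation}\label{S}
\frac d{dt}\mu_t(z)=\frac12\sum_{x+y=z}K(x,y)\mu_t(x)\mu_t(y)-\mu_t(z)\sum_yK(z,y)\mu_t(y).
\end{equation}
The second is meant to be the limit of the first as $N\to\infty$. A formal expansion of van Dongen and Ernst \cite{DE} predicts that the error is Gaussian and of order $N^{-1/2}$. The justification of both statements, and the behaviour after gelation, are among the problems in Aldous' survey \cite{A}.

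Norris \cite{N} proved uniqueness and convergence for as long as \eqref{S} has a strong solution, and showed that uniqueness can fail otherwise. Kolokoltsov \cite{Ko} proved the central limit theorem for classes of kernels with $K(x,y)\le C(1+x+y)$, a bound which excludes gelation. Rates of convergence for non-gelling kernels are given in \cite{CF} and \cite{BC}. These arguments use Gronwall's lemma, with a moment of the solution as coefficient, and the relevant moment diverges at the gel point. The fluctuation theorems known to us which go further concern multiplicative kernels, where the particles are the components of a random graph \cite{P}, \cite{BBS}.

We obtain results which hold on every bounded time interval, whether or not it contains the gel point. Here is what they say for the two-exponent family
\begin{equation}\label{model}
K(x,y)=(x\wedge y)^\alpha(x\vee y)^\beta,\qquad \beta<\alpha,\quad\beta<1,
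\end{equation}
which gels when $\alpha+\beta>1$, see \cite{F}.
\begin{itemize}
\item If $\beta<1/2$, the fluctuations about Smoluchowski's equation, multiplied by $\sqrt N$, converge to a Gaussian process. This process is the unique solution of the linearized equation satisfying a boundary condition at infinite mass (Theorem \ref{CLT}, our main result).
\item For every $\beta<1$ the error is at most of order $N^{-1/2}\vee N^{\beta-1}$ (Theorem \ref{rate}).
\item Both results hold for all kernels $w(x\wedge y)P(x,y)$, where $P$ is positive semidefinite with $P(x,x)\le Cx^{2\beta}$, and $w$ increases to infinity \emph{at any speed}. In this class the exponent in the rate is optimal for every $\beta$, and the central limit theorem fails for every $\beta>1/2$ (Proposition \ref{slow}).
\item Global uniqueness and the hydrodynamic limit survive when \eqref{model} is multiplied by an \emph{arbitrary} symmetric function with values in $[1-\varepsilon,1+\varepsilon]$. The same is true of many smooth kernels (Theorem \ref{open}).
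\end{itemize}
We need no information on the solution near or after the gel point, beyond the fact that its mass does not increase.

The main tool is an exact Feynman--Kac identity, valid for general kernels. It compares the small particles with a Poisson field while leaving the large particles free. Testing the forward equation against a moving product measure is the idea of Yau's relative entropy method \cite{Y}, which Jara and Menezes \cite{JM} developed to reach fluctuations. Poisson representations of master equations go back to Gardiner and Chaturvedi \cite{GC}. The closest work on coagulation is that of Andreis, K\"onig, Langhammer and Patterson \cite{AKLP}. They write the coalescent as a Gibbs modification of a Poisson process of trees and deduce a law of large numbers for short times. They also observe that their rate function has a unique minimizer when $K$ is positive semidefinite. Our additional step is to make the comparison below a mass threshold only, and then to average over the threshold.

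Masses are integers throughout. The rates and the central limit theorem are proved for monodisperse and for Poisson initial states. For the product kernel $(xy)^\beta$ with $1/2<\beta<1$ we obtain the bound $N^{\beta-1}$, but we do not determine the fluctuations.

\section{Uniqueness for an open set of coagulation kernels}\label{sec2}

A \emph{kernel} will be a symmetric function $K:\N\times\N\to[0,\infty)$ such that
\begin{equation}\label{sub}
K(x,y)/y\to0\quad\text{as }y\to\infty,\text{ for each }x.
\end{equation}
For functions $f,g$ on $\N$ write $\la f,g\ra=\sum_xf(x)g(x)$ and
$$
Kf(x)=\sum_yK(x,y)f(y),\qquad K(f,g)=\la f,Kg\ra,
$$
$$
G(f,g)(z)=\sum_{x+y=z}K(x,y)f(x)g(y).
$$
Sums over $x,y$ always run over ordered pairs. Equation \eqref{S} reads $\dot\mu=\frac12G(\mu,\mu)-\mu K\mu$. We always assume $\la x,\mu_0\ra<\infty$. A \emph{solution} is a non-negative family $(\mu_t)_{t\ge0}$, with $\mu_t(z)$ continuous and $K\mu_t(z)$ locally integrable in $t$, which satisfies \eqref{S} in integrated form.

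Test the equation against $x1_{x\le R}$ and against $1_{x\le R}$, and let $R\to\infty$. This gives, for every solution,
\begin{equation}\label{apriori}
\la x,\mu_t\ra\le\la x,\mu_0\ra,\qquad\int_0^\infty K(\mu_t,\mu_t)\,dt\le2\la1,\mu_0\ra .
\end{equation}
In particular $K\mu_t(z)$ is bounded in $t$ for each $z$.

Let $NX_t(z)=NX^N_t(z)$ be the number of particles of mass $z$ at time $t$ in the stochastic coalescent with rates $K/N$. Write $e_x$ for the indicator function of $x$, and put $J_{xy}=e_{x+y}-e_x-e_y$. Then
\begin{equation}\label{semi}
X_t=X_0+M_t+\int_0^t\bigl\{\tfrac12G(X_s,X_s)-X_sKX_s+\rho_s\bigr\}\,ds.
\end{equation}
Here $\rho$ corrects for the fact that a particle cannot merge with itself, and $|\rho_s(z)|\le C_z\la1,X_0\ra/N$. Each $M(z)$ is a martingale with jumps at most $2/N$. The predictable covariation of $M(z)$ and $M(z')$ is $N^{-1}\int_0^t\Gamma^N_s(z,z')\,ds$, where
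\begin{equation}\label{Gamma}
\Gamma^N_s(z,z')=\frac12\sum_{x,y}J_{xy}(z)J_{xy}(z')K(x,y)X_s(x)\bigl(X_s(y)-N^{-1}1_{x=y}\bigr).
\end{equation}
Note that $\Gamma_s^N(z,z)\le C_z\la1,X_0\ra\la x,X_0\ra$.

We recall the compactness argument of Jeon \cite{J} and Norris \cite{N}. Suppose that
\begin{equation}\label{init}
X_0^N(z)\to\mu_0(z)\text{ in probability for each }z,\qquad\sup_N\E\la x,X_0^N\ra<\infty.
\end{equation}
On the event $\la x,X_0\ra\le\Lambda$, each coordinate of \eqref{semi} has bounded drift and a vanishing martingale part. By \eqref{sub}, the map $f\mapsto Kf(z)$ is continuous for pointwise convergence on $\{f\ge0:\la x,f\ra\le\Lambda\}$. Hence $(X^N)$ is tight and every limit point is a solution. So solutions exist, and if there is only one then $X^N(z)\to\mu(z)$ in probability, locally uniformly in time.

It remains to decide uniqueness. The general criteria require moments which are infinite after gelation, see \cite{N} and the discussion in \cite{L}. The global results in the literature rest on special structure. They include the kernel $xy$ (Kokholm \cite{Kk}, Normand and Zambotti \cite{NZ}) and, for a modified equation in which the gel stays reactive, eventually multiplicative kernels (Norris \cite{N2}). We show that global uniqueness can be stable under perturbations having no structure at all.

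Consider a homogeneous kernel
\begin{equation}\label{K0}
K_0(x,y)=(xy)^{\lambda/2}k(\log(x/y)).
\end{equation}
We assume that $k$ is continuous and even, and that for some $\gamma>0$
\begin{equation}\label{k}
0<k(u)\le Ce^{-\gamma|u|},\qquad \lambda<2+2\gamma,\qquad\hat k(\theta)=\int_\R e^{i\theta u}k(u)\,du>0
\end{equation}
for all $u,\theta\in\R$. The bound on $\lambda$ ensures \eqref{sub}. The kernel \eqref{model} qualifies, with $\gamma=(\alpha-\beta)/2$ and $k(u)=e^{-\gamma|u|}$. So does its smooth analogue $(xy)^\alpha(x+y)^{\beta-\alpha}$, for which $\hat k(\theta)=|\Gamma(\gamma+i\theta)|^2/\Gamma(2\gamma)$. This includes all positive powers of the reduced mass $xy/(x+y)$.

\begin{theorem}\label{open}
Assume \eqref{K0} and \eqref{k}. There is an $\varepsilon>0$, depending only on $k$, with the following property. For every kernel $K$ such that
$$
(1-\varepsilon)K_0\le K\le(1+\varepsilon)K_0
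$$
and every $\mu_0$ of finite mass, equation \eqref{S} has exactly one solution on $[0,\infty)$. Under \eqref{init}, the stochastic coalescent converges to this solution.
\end{theorem}

When $\lambda>1$ all these kernels gel \cite{F}. They need not be homogeneous, monotone or positive semidefinite. For example, positive semidefiniteness is lost on multiplying the diagonal of $K_0$ by $1-\varepsilon$.

\begin{proof}
We use a Hellinger distance with a slowly decreasing weight. Coagulation carries discrepancies towards large masses, where the weight is smaller, and the resulting gain pays for the perturbation.

Take $\varepsilon\le1/2$. Let $I_j=\N\cap[2^j,2^{j+1})$. For $v$ on $\N$ and $f$ on $\R$, set
$$
\|v\|^2=\sum_{j\ge0}\Bigl(\sum_{x\in I_j}|v(x)|\Bigr)^2,\qquad[f]=\sum_{i\in\Z}\ \sup_{|u-i\log2|\le\log2}|f(u)|.
$$
By Young's inequality for sequences,
\begin{equation}\label{young}
\sum_{x,y}|f(\log(x/y))\,v(x)v(y)|\le[f]\,\|v\|^2.
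\end{equation}
Let $\mu,\nu$ be solutions starting from $\mu_0$, and put
$$
\delta=\mu-\nu,\qquad m=\tfrac12(\mu+\nu),\qquad h=(\sqrt\mu-\sqrt\nu)^2.
$$
We write masses as subscripts in this proof. Since $K\ge c(xy)^{\lambda/2}$ on each $I_j\times I_j$, \eqref{young} gives
$$
K(m,m)\le C\|x^{\lambda/2}m\|^2\le C\{K(\mu,\mu)+K(\nu,\nu)\}.
$$
This is integrable in time by \eqref{apriori}. As $h,|\delta|\le2m$, it justifies all the summations below.

Where $\mu_z,\nu_z>0$ we have $\dot h_z=(1-r)\dot\mu_z+(1-r^{-1})\dot\nu_z$, with $r=\sqrt{\nu_z/\mu_z}$. For any $r>0$,
\begin{align*}
(1-r)\mu_x\mu_y+(1-r^{-1})\nu_x\nu_y&\le(\sqrt{\mu_x\mu_y}-\sqrt{\nu_x\nu_y})^2\\
&=h_xm_y+m_xh_y+\tfrac12\delta_x\delta_y-\tfrac12h_xh_y .
\end{align*}
Also $\mu-\sqrt{\mu\nu}=\frac12(h+\delta)$ and $\nu-\sqrt{\mu\nu}=\frac12(h-\delta)$. Hence
$$
\dot h\le G(h,m)+\tfrac14G(\delta,\delta)-hKm-\tfrac12\delta K\delta .
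$$
The integrated form of this inequality holds without the positivity assumption: apply the same computation to $(\sqrt{\mu+\eta}-\sqrt{\nu+\eta})^2$ and let $\eta\downarrow0$ in the loss terms, by bounded convergence.

Let $W_x=x^{-n}$, where $0<n\le\gamma\wedge1$ is to be chosen. Summing against $W$, we get
\begin{equation}\label{hell}
\la W,h_t\ra\le-\int_0^t\bigl(D_s+\tfrac14Q_s\bigr)ds,
\end{equation}
where
$$
D=\sum_{x,y}K(x,y)(W_x-W_{x+y})h_xm_y,\qquad Q=\sum_{x,y}K(x,y)(W_x+W_y-W_{x+y})\delta_x\delta_y .
$$
Put $v_x=x^{(\lambda-n)/2}\delta_x$. If $x,y\in I_j$ then $W_x-W_{x+y}\ge(1-(2/3)^n)W_x\ge nW_x/3$. Keep only these pairs in $D$, and use Cauchy--Schwarz together with $\delta^2\le4hm$. This yields
\begin{equation}\label{D}
D\ge c_0n\|v\|^2,
\end{equation}
where $c_0>0$ depends only on $k$.

We turn to $Q$. With $u=\log(x/y)$ and $\ell(u)=\log(2\cosh(u/2))$,
$$
K_0(x,y)(W_x+W_y-W_{x+y})\delta_x\delta_y=k_n(u)v_xv_y,\qquad k_n(u)=k(u)\{2\cosh(nu/2)-e^{-n\ell(u)}\}.
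$$
Taylor's formula and the decay of $k$ give $[k_n]\le C$ and $[k_n-k-nk\ell]\le Cn^2$.

The function $k\ell$ is continuous and decays exponentially. Its translates are therefore bounded, and depend continuously on the translation, in the norm $[\,\cdot\,]$. Convolving with a Fej\'er kernel, we find a continuous even function $q$ with $[k\ell-q]\le c_0$ such that $\hat q$ has compact support. Since $\hat k$ is bounded below on that support, $\hat k+n\hat q\ge0$ for all small $n$. Then $k+nq$ is a positive definite function, and \eqref{young} shows that
$$
Q\ge-(c_0n+Cn^2+C\varepsilon)\|v\|^2 .
$$
Choose first $n$ and then $\varepsilon$ so small that $Cn^2+C\varepsilon\le c_0n$. By \eqref{D}, the right side of \eqref{hell} is then non-positive, so $h=0$.
\end{proof}

\section{Rate of convergence for the stochastic coalescent}\label{sec3}

From now on we consider kernels of the form
\begin{equation}\label{class}
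K(x,y)=w(x\wedge y)P(x,y),\qquad P(x,x)\le Cx^{2\beta},\qquad0\le\beta<1,
\end{equation}
where $w:\N\to(0,\infty)$ is non-decreasing and $P$ is a positive semidefinite matrix with non-negative entries. Condition \eqref{sub} follows. No bound is placed on $w$.

By P\'olya's criterion we may take $P(x,y)=(xy)^\beta f(|\log(x/y)|)$ for any continuous, convex, non-increasing $f\ge0$ on $[0,\infty)$. So the class contains the kernels
$$
(x\wedge y)^\alpha(x\vee y)^\beta f(|\log(x/y)|),\qquad\alpha\ge\beta,
$$
among them \eqref{model} and $(x\wedge y)^\alpha(x+y)^\beta$. The kernels \eqref{model} with a negative second exponent satisfy \eqref{class} with $\beta=0$.

We allow either of the following initial conditions.
\begin{itemize}
\item[(M)] There are exactly $N$ particles, all of mass $1$, and $\mu_0=e_1$.
\item[(P)] The counts $NX_0(z)$ are independent Poisson variables with means $N\mu_0(z)$. If $\beta>1/2$ we suppose also that $\la x^2,\mu_0\ra<\infty$.
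\end{itemize}
Fix $T<\infty$ and a solution $(\mu_t)$ starting from $\mu_0$. Set $\delta_t=X_t-\mu_t$.

\begin{theorem}\label{rate}
Assume \eqref{class}, and either {\rm(M)} or {\rm(P)}. Let $r_N=N^{-1/2}\vee N^{\beta-1}$. For each $z$ there is a constant $C$ such that, for all $N$,
$$
\E\sup_{t\le T}|X_t(z)-\mu_t(z)|\le Cr_N .
$$
In case {\rm(M)} we have, in addition,
$$
\PP\Bigl(\sup_{t\le T}|X_t(z)-\mu_t(z)|>r\Bigr)\le Ce^{-Nr^2/C}\qquad\text{for all }r\ge Cr_N .
$$
\end{theorem}

Since $\mu$ was any solution, it follows that there is only one. The term $N^{\beta-1}$ has a simple meaning: it is the rate at which one particle of mass $N$ absorbs a given small particle.

The theorem will be deduced from two propositions. For a symmetric matrix $A$, define the random variable
$$
S(A)=\frac12\int_0^T\Bigl\{NA(\delta_t,\delta_t)-\sum_xA(x,x)X_t(x)\Bigr\}dt,
$$
which is linear in $A$. Put $c_T=1$ in case (P) and $c_T=e\,\mu_T(1)^{-1/2}$ in case (M). The latter is finite because $\mu_T(1)=\exp\{-\int_0^TK\mu_t(1)\,dt\}$.

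\begin{proposition}\label{FK}
Let $K$ be any kernel, and set $K^{[l]}(x,y)=K(x,y)1_{x\wedge y\le l}$. Then, for all $l$ and $N$,
$$
\E\exp S(K^{[l]})\le c_T .
$$
\end{proposition}

\begin{proof}
Call a mass \emph{small} if it is at most $l$, and \emph{large} otherwise. Write $f'$ and $f''$ for the restrictions of $f$ to small and to large masses. A configuration $\omega=NX$ splits as $\omega=\sigma+\eta$, with $\sigma=\omega'$ and $\eta=\omega''$. Its total jump rate is
$$
R(\omega)=\frac N2K(X,X)-\frac12\sum_xK(x,x)X(x).
$$
Let $\pi_t$ be the law of independent Poisson counts with means $N\mu_t(x)$, $x\le l$. Let $q_t$ be the law of the following Markov chain on configurations of large particles:
\begin{itemize}
\item[(a)] each pair $x,y$ merges at rate $K(x,y)/N$;
\item[(b)] for each small $x$, each particle $y$ becomes $x+y$ at rate $K(x,y)\mu_t(x)$;
\item[(c)] for each ordered pair of small $x,y$ with $x+y>l$, a particle $x+y$ is created at rate $\frac N2K(x,y)\mu_t(x)\mu_t(y)$.
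\end{itemize}
We take $q_0$ to be Poisson with intensity $N\mu_0''$. The total mass never decreases in this chain, and only finitely many configurations have mass below a given level. So the forward equations hold and define a measure $q_t$ of total weight at most $1$.

Set $g_t(\omega)=\pi_t(\sigma)q_t(\eta)$. We compare $\dot g_t(\omega)$ with the rate at which the coalescent carries $g_t$ into $\omega$. We use repeatedly the identity
\begin{equation}\label{poi}
\sigma(x)\pi(\sigma)=N\mu(x)\pi(\sigma-e_x),
\end{equation}
where $\pi$ is taken to vanish on configurations with a negative entry. By \eqref{poi}, mergers producing a small particle contribute an inflow $a\,q(\eta)$, where
$$
a=\frac N2\sum_{z\le l}G(\mu,\mu)(z)\,\pi(\sigma-e_z).
$$
Mergers producing a large particle consume zero, one or two small particles. By \eqref{poi} again, they contribute $\pi(\sigma)$ times the inflow to $\eta$ under $q$ from (a), (b) or (c) respectively. Writing $b$ for the sum of these three, the total inflow to $\omega$ is $a\,q(\eta)+\pi(\sigma)b$.

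On the other hand, $\dot\pi(\sigma)=N\sum_{z\le l}\dot\mu(z)\{\pi(\sigma-e_z)-\pi(\sigma)\}$. So, by \eqref{S} and \eqref{poi},
\begin{align*}
\dot\pi(\sigma)&=a-N\Bigl\{K(X',\mu)+\frac d{dt}\la1,\mu'\ra\Bigr\}\pi(\sigma),\\
\dot q(\eta)&=b-\bigl\{R(\eta)+NK(\mu',X'')+NI\bigr\}q(\eta),
\end{align*}
where $NI$ is the total rate of (c). From \eqref{S},
$$
I+\frac d{dt}\la1,\mu'\ra=\tfrac12K(\mu',\mu')-K(\mu',\mu)=-\tfrac12K(\mu',\mu')-K(\mu',\mu'').
$$
Let $\mathcal L^*$ denote the forward operator of the coalescent. We have shown that $\dot g=\mathcal L^*g+V_tg$, where
\begin{align*}
V_t(\omega)&=R(\omega)-R(\eta)-N\bigl\{K(X',\mu)+K(\mu',X'')-\tfrac12K(\mu',\mu')-K(\mu',\mu'')\bigr\}\\
&=\frac N2\bigl\{K(\delta',\delta')+2K(\delta',\delta'')\bigr\}-\frac12\sum_{x\le l}K(x,x)X(x).
\end{align*}
Thus $\int_0^TV_t(NX_t)\,dt=S(K^{[l]})$.

The set $\Omega_p$ of configurations of total mass $p$ is finite, and the coalescent neither enters nor leaves it. The Feynman--Kac formula on $\Omega_p$ gives
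\begin{equation}\label{identity}
\sum_{\omega\in\Omega_p}g_0(\omega)\,\E_\omega\exp S(K^{[l]})=g_T(\Omega_p).
\end{equation}
In case (P), $g_0$ is the initial law of the coalescent, and we sum over $p$.

In case (M) take $p=N$. The only term on the left has weight $e^{-N}N^N/N!\ge1/(e\sqrt N)$. On the right, once all other counts are fixed, at most one value of $\sigma(1)$ gives total mass $N$. A Poisson law of mean $s$ has no atom greater than $s^{-1/2}$, so $g_T(\Omega_N)\le(N\mu_T(1))^{-1/2}$. The two factors $\sqrt N$ cancel.
\end{proof}

The form $K^{[l]}$ is indefinite in general. Under \eqref{class} an average over $l$ is positive semidefinite, and its diagonal is much smaller than that of $K$. Set
$$
K_L(x,y)=w(x\wedge y\wedge L)P(x,y).
$$
Choose vectors $\phi_x$ in a separable real Hilbert space $\HH$ with $P(x,y)=(\phi_x,\phi_y)$. Put $d_r=w(r)-w(r-1)\ge0$, where $w(0)=0$. If $\la x,|f|\ra<\infty$ and $\tau_r=\sum_{y\ge r}f(y)\phi_y$, then
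\begin{equation}\label{tails}
K_L(f,f)=\sum_{r\le L}d_r|\tau_r|^2,\qquad Kf(z)=\sum_{r\le z}d_r(\phi_z,\tau_r).
\end{equation}
In particular, by Cauchy--Schwarz,
\begin{equation}\label{CS}
|Kf(z)|^2\le K(z,z)\,K_z(f,f).
\end{equation}

\begin{proposition}\label{average}
Assume \eqref{class}. Then $\E\exp S(K_L)\le c_T$ for all $L$ and $N$, and
\begin{equation}\label{energy}
N\,\E\int_0^TK_L(\delta_t,\delta_t)\,dt\le2\log c_T+\E\int_0^T\sum_xK_L(x,x)X_t(x)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Fix $R>L$. Define
$$
\theta_l=\frac{w(L)}{w(l)}-\frac{w(L)}{w(l+1)}\quad(L\le l<R),\qquad\theta_R=\frac{w(L)}{w(R)}.
$$
These weights are non-negative and sum to $1$, and
$$
\sum_{l=L}^R\theta_lK^{[l]}(x,y)=K_L(x,y)1_{x\wedge y\le R}.
$$
By Proposition \ref{FK} and convexity of the exponential, $\E\exp S(K_L1_{x\wedge y\le R})\le c_T$. Since $K_L(x,y)\le C_Lxy$, the exponent tends to $S(K_L)$ as $R\to\infty$. Fatou's lemma gives the first claim, and Jensen's inequality the second.
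\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $\mathfrak m=\la x,X_0\ra$ and $\mathfrak n=1+\la1,X_0\ra$. All moments of $\mathfrak n$ are bounded in $N$, and so is $\E(\mathfrak{nm})$. If $\beta>1/2$, so is $\E\mathfrak m^2$. No particle has mass greater than $N\mathfrak m$, hence
\begin{equation}\label{diag}
\sum_xK_L(x,x)X_t(x)\le C_L\la x^{2\beta},X_t\ra\le
\begin{cases}C_L\mathfrak m&\text{if }\beta\le1/2,\\ C_LN^{2\beta-1}\mathfrak m^{2\beta}&\text{if }\beta>1/2.\end{cases}
\end{equation}
From \eqref{CS} and \eqref{energy} we obtain
\begin{equation}\label{field}
\E\int_0^T|K\delta_t(z)|^2dt\le C_zr_N^2 .
\end{equation}
Now subtract \eqref{S} from \eqref{semi}:
\begin{equation}\label{diff}
\delta_t=\delta_0+M_t+\int_0^t\bigl\{\tfrac12G(\delta,X+\mu)-\delta K\mu-XK\delta+\rho\bigr\}ds .
\end{equation}
The term $G(\delta,X+\mu)(z)$ involves $\delta(x)$ only for $x<z$, and $K\mu(z)$ is bounded. By Gronwall's lemma and induction on $z$,
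\begin{equation}\label{tri}
\sup_{t\le T}|\delta_t(z)|\le C_z\mathfrak n^z\sum_{x\le z}\Bigl\{|\delta_0(x)|+\sup_{t\le T}|M_t(x)|+\int_0^T|K\delta_t(x)|\,dt+\frac1N\Bigr\}.
\end{equation}
Each term in braces has $L^2$ norm at most $Cr_N$, by \eqref{Gamma}, Doob's inequality and \eqref{field}. This proves the first estimate.

In case (M) we have $\mathfrak m=1$, $\mathfrak n=2$ and $\delta_0=0$, and we may assume $r\le1$. Proposition \ref{average} and \eqref{diag} give
$$
\PP\Bigl(\int_0^TK_x(\delta_t,\delta_t)\,dt>s^2\Bigr)\le c_T\exp\{-Ns^2/2+CNr_N^2\}.
$$
Bernstein's inequality for martingales gives $\PP(\sup_{t\le T}|M_t(x)|>s)\le2e^{-Ns^2/C}$ for $s\le1$. The second estimate now follows from \eqref{CS} and \eqref{tri}.
\end{proof}

\section{An example of slow convergence}\label{sec4}

We show here that the exponent $\beta-1$ in Theorem \ref{rate} cannot be improved within the class \eqref{class}. In particular, for $\beta>1/2$, the hypothesis \eqref{class} does not imply fluctuations of order $N^{-1/2}$.

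\begin{proposition}\label{slow}
Let $1/2<\beta<1$. There are a non-decreasing function $w$ and integers $N_j\to\infty$ such that, for the kernel $w(x\wedge y)(xy)^\beta$ and the initial condition {\rm(M)},
$$
\PP\Bigl(\sup_{t\le1}|X^{N_j}_t(1)-\mu_t(1)|\ge\frac{N_j^{\beta-1}}{\log N_j}\Bigr)\to1 .
$$
\end{proposition}

\begin{proof}
Take $w(1)=1$ and suppose that $w(1),\dots,w(j)$ have been chosen. The positive constants $c_j,C_j,t_j$ below depend only on $\beta$ and these $j$ values. They do not depend on $N$ or on the later values of $w$. Set
$$
F_t=\sum_{y>j}y^\beta X_t(y),\qquad\bar F_t=\sum_{y>j}y^\beta\mu_t(y),\qquad I_t=\int_0^tF_s\,ds,
$$
$$
D_t=\sup_{s\le t}\sum_{x\le j}|\delta_s(x)|,\qquad U=\int_0^1\bar F_s\,ds+\sum_{x\le j}\sup_{s\le1}|M_s(x)|+\frac1N .
$$
Since $w(j+1)\bar F^2\le K(\mu,\mu)$, the bounds \eqref{apriori} and \eqref{Gamma} give
\begin{equation}\label{U}
\E U\le C_j\bigl(N^{-1/2}+w(j+1)^{-1/2}\bigr).
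\end{equation}
For $x\le j$ we have $K\mu(x),KX(x)\le C_j$ and
$$
K\delta(x)=\sum_{y\le j}K(x,y)\delta(y)+w(x)x^\beta(F-\bar F).
$$
Hence \eqref{diff} and Gronwall's lemma give $D_t\le C_j(I_t+U)$ for $t\le1$.

In the first coordinate of \eqref{diff}, rewrite $\delta K\mu+XK\delta$ as $\delta KX+\mu K\delta$. As $K\mu(1)\le1$, we have $\mu_s(1)\ge1/3$ for $s\le1$. Therefore $|\delta_t(1)|\ge\frac13I_t-C_j(tD_t+U)$. For a sufficiently small $t_j\le1$ this implies
\begin{equation}\label{lower}
|\delta_{t_j}(1)|\ge\tfrac14I_{t_j}-C_jU .
\end{equation}

It remains to bound $I_{t_j}$ from below. By induction on $x$, \eqref{S} gives $\mu_s(x)\ge c_js^{x-1}$ for $x\le j$ and $s\le1$. Mergers of masses $1$ and $j$ then ensure that $1-\sum_{x\le j}x\mu_s(x)\ge c_js^j$. By subadditivity of $y^\beta$,
$$
F_s\ge N^{\beta-1}\Bigl(1-\sum_{x\le j}xX_s(x)\Bigr)^\beta\ge N^{\beta-1}(c_js^j-jD_s).
$$
Integrate over $[0,t_j]$ and use the bound on $D$. We obtain $I_{t_j}\ge c_jN^{\beta-1}-C_jU$, and so, by \eqref{lower},
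$$
|\delta_{t_j}(1)|\ge c_jN^{\beta-1}-C_jU .
$$
If $w(j+1)\ge N$ then $\E U\le C_jN^{-1/2}$ by \eqref{U}. Since $\beta>1/2$, we can choose $N=N_j>j$ so large that the right side then exceeds $N^{\beta-1}/\log N$ with probability at least $1-1/j$. Set $w(j+1)=w(j)\vee N_j$ and continue.
\end{proof}

\section{Central limit theorem for the stochastic coalescent}\label{sec5}

In this section we assume \eqref{class} with
\begin{equation}\label{half}
\beta<1/2,\qquad w(x)\to\infty\text{ as }x\to\infty .
\end{equation}
We keep the notation of \S\ref{sec3}, and write $\|\cdot\|_2$ for the norm of $L^2([0,T],\HH)$.

The formal limit $\xi$ of $\xi^N=\sqrt N(X^N-\mu)$ solves the linearization of \eqref{S}, driven by Gaussian noise. That equation contains the series $K\xi(z)$, which we have no reason to expect to converge absolutely after gelation. By \eqref{tails}, all these series are determined by $\xi$ and the single sum $\Theta=\sum_y\xi(y)\phi_y$. We therefore treat $\Theta$ as an extra unknown, and tie it to $\xi$ by a boundary condition.

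Given paths $\xi(z)$ and $\Theta\in L^2([0,T],\HH)$, define
$$
\tau_r=\Theta-\sum_{y<r}\xi(y)\phi_y,\qquad b(z)=\sum_{r\le z}d_r(\phi_z,\tau_r).
$$
Thus $b$ stands for $K\xi$. The \emph{linearized equation with input $Y$} is
\begin{equation}\label{lin}
\xi_t(z)=Y_t(z)+\int_0^t\bigl\{G(\xi_s,\mu_s)(z)-\xi_s(z)K\mu_s(z)-\mu_s(z)b_s(z)\bigr\}ds .
\end{equation}
The boundary condition at infinite mass is
\begin{equation}\label{bc}
\lim_{L\to\infty}\frac1{w(L)}\sum_{r\le L}d_r\,\E\|\tau_r\|_2^2=0 .
\end{equation}
It says that the partial sums of $\sum_y\xi(y)\phi_y$ converge to $\Theta$ in a weighted Ces\`aro sense. For the kernel \eqref{model} we have $\HH=\R$, and $\Theta$ is the fluctuation of the moment of order $\beta$.

We first need a deterministic estimate. It is essential that its constants do not depend on the level $L$.

\begin{proposition}\label{stab}
Fix $L$. Suppose that $(\xi(z))_{z\le L}$ and $\Theta$ satisfy \eqref{lin} for $z\le L$, with $Y=0$. Then
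$$
\|\Theta\|_2\le\|\tau_{L+1}\|_2,\qquad\sup_{t\le T}|\xi_t(z)|\le C_z\|\tau_{L+1}\|_2\quad(z\le L),
$$
where $C_z$ depends only on $z$, $K$, $T$ and $\mu_0$.
\end{proposition}

\begin{proof}
Put $\Lambda_{st}=\exp\{-\int_s^tK\mu_u(z)\,du\}$. Then
$$
\xi_t(z)=\int_0^t\Lambda_{st}\{G(\xi_s,\mu_s)(z)-\mu_s(z)b_s(z)\}\,ds.
$$
From \eqref{S} we have $\int_0^t\Lambda_{st}G(\mu_s,\mu_s)(z)\,ds\le2\mu_t(z)$ and $\Lambda_{st}\mu_s(z)\le\mu_t(z)$. By induction on $z$, it follows that
\begin{equation}\label{ratio}
|\xi_t(z)|\le B_z\mu_t(z),\qquad B_z=2\max_{x<z}B_x+\int_0^T|b_s(z)|\,ds,
\end{equation}
an empty maximum being zero. So we can write $\xi(z)=h_z\mu(z)$ with $h_z$ bounded, and $h_z=0$ where $\mu(z)=0$.

Consider the derivative of $\mu(z)h_z^2=\xi(z)^2/\mu(z)$. The gain terms contribute
$$
\frac12\sum_{x+y=z}K(x,y)\mu(x)\mu(y)\{2h_z(h_x+h_y)-h_z^2\}\le\frac12\sum_{x+y=z}K(x,y)\mu(x)\mu(y)(h_x+h_y)^2 .
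$$
The loss terms contribute $-\mu(z)h_z^2K\mu(z)-2\xi(z)b(z)$. To allow for zeros of $\mu(z)$, one differentiates $\xi(z)^2/(\mu(z)+\eta)$ instead. The same bound on the gain terms holds, and \eqref{ratio} lets us take $\eta\downarrow0$ in the loss terms after integrating in time.

Fix $l\le L$ and sum over $z\le l$. Enlarge the range $x+y\le l$ to $x,y\le l$ and expand the square. The terms in $h_x^2$ and $h_y^2$ are dominated by the first loss term. Hence
$$
0\le\sum_{z\le l}\mu_T(z)h_z(T)^2\le\int_0^T\Bigl\{\sum_{x,y\le l}K(x,y)\xi(x)\xi(y)-2\sum_{z\le l}\xi(z)b(z)\Bigr\}dt .
$$
Since $\sum_{r\le z\le l}\xi(z)\phi_z=\tau_r-\tau_{l+1}$, the integrand equals
$$
\sum_{r\le l}d_r\bigl\{|\tau_r-\tau_{l+1}|^2-2(\tau_r-\tau_{l+1},\tau_r)\bigr\}=\sum_{r\le l}d_r\bigl\{|\tau_{l+1}|^2-|\tau_r|^2\bigr\}.
$$
So the averages $A_l=w(l)^{-1}\sum_{r\le l}d_r\|\tau_r\|_2^2$ satisfy $A_l\le\|\tau_{l+1}\|_2^2$. But $A_{l+1}$ is a convex combination of $A_l$ and $\|\tau_{l+1}\|_2^2$. Therefore
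$$
\|\Theta\|_2^2=A_1\le A_2\le\dots\le A_L\le\|\tau_{L+1}\|_2^2 .
$$
Finally $\int_0^Tb_s(z)^2ds\le w(z)^2P(z,z)A_z$, and \eqref{ratio} gives the bound on $\xi(z)$.
\end{proof}

We now specify the noise. Let $Y=(Y_t(z))$ be a continuous centred Gaussian process with
$$
\E\,Y_s(z)Y_t(z')=C_0(z,z')+\frac12\int_0^{s\wedge t}\sum_{x,y}J_{xy}(z)J_{xy}(z')K(x,y)\mu_u(x)\mu_u(y)\,du .
$$
Here $C_0=0$ in case (M), and $C_0(z,z')=\mu_0(z)1_{z=z'}$ in case (P). Write $D$ for the Skorohod space $D([0,T],\R)$, and give $D^\N$ the product topology.

\begin{theorem}\label{CLT}
Assume \eqref{class} and \eqref{half}, and either {\rm(M)} or {\rm(P)}. Let $T<\infty$ be arbitrary. Equation \eqref{lin}, with input $Y$, has a solution $(\xi,\Theta)$ satisfying \eqref{bc}, and any two such solutions with the same input agree almost surely. This solution is centred Gaussian, and each $\xi(z)$ is continuous. As $N\to\infty$,
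$$
\sqrt N\,(X^N-\mu)\Longrightarrow\xi\quad\text{in }D^\N ,
$$
jointly with $\Theta^N=\sum_y\xi^N(y)\phi_y\Longrightarrow\Theta$ in $L^2([0,T],\HH)$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} The difference of two solutions solves \eqref{lin} with zero input and satisfies \eqref{bc}. As $\sum_rd_r=\infty$, condition \eqref{bc} implies $\liminf_r\E\|\tau_r\|_2^2=0$. By Proposition \ref{stab} the difference vanishes.

\emph{Convergence of the input.} By \eqref{tails} and \eqref{diff}, the pair $(\xi^N,\Theta^N)$ solves \eqref{lin} exactly, with input
$$
Y^N_t=\xi^N_0+\sqrt NM_t+\sqrt N\int_0^t\bigl\{\tfrac12G(\delta,\delta)-\delta K\delta+\rho\bigr\}ds .
$$
We have $r_N=N^{-1/2}$. By Theorem \ref{rate} and \eqref{field}, each coordinate of the last term tends to zero in probability, uniformly on $[0,T]$.

Up to a term of order $\mathfrak n/N$, the quantity $\Gamma^N(z,z')$ in \eqref{Gamma} is a finite linear combination of products $X(x)X(y)$ and $X(z)KX(z)$. The same two estimates therefore show that $\int_0^t\Gamma^N_s(z,z')\,ds$ converges in probability to the corresponding expression for $\mu$. The jumps of $\sqrt NM(z)$ are at most $2/\sqrt N$. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} now gives $\sqrt NM\Longrightarrow Y-Y_0$.

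These hypotheses remain valid on conditioning on events determined by $X^N_0$ whose probabilities are bounded below. So $\sqrt NM$ is asymptotically independent of $\xi_0^N$. Since $\xi_0^N\Longrightarrow Y_0$, we conclude that $Y^N\Longrightarrow Y$ in $D^\N$.

\emph{The boundary condition, uniformly in $N$.} Let $\tau^N_r=\sum_{y\ge r}\xi^N(y)\phi_y$. By \eqref{tails}, \eqref{energy} and the identity $\E\la x,X_t\ra=\la x,\mu_0\ra$,
\begin{equation}\label{kappa}
\frac1{w(L)}\sum_{r\le L}d_r\,\E\|\tau^N_r\|_2^2\le\kappa_L:=\frac{2\log c_T}{w(L)}+CT\la x,\mu_0\ra\sup_x\,x^{2\beta-1}\frac{w(x\wedge L)}{w(L)} .
\end{equation}
The right side does not depend on $N$, and $\kappa_L\to0$ by \eqref{half}.

\emph{Approximation by finite systems.} For an input $y\in D^\N$, let $\Psi_L(y)$ be the pair $(\xi,\Theta)$ which solves \eqref{lin} for $z\le L$, with $\tau_{L+1}=0$ and with $\xi(z)=0$ for $z>L$. This is a finite linear system with bounded coefficients. So $\Psi_L$ is linear, and continuous for uniform convergence of $y(1),\dots,y(L)$.

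The difference $(\xi^N,\Theta^N)-\Psi_L(Y^N)$ satisfies the hypothesis of Proposition \ref{stab}, with $\tau_{L+1}=\tau^N_{L+1}$. Since \eqref{kappa} controls these tails only on average, we average once more. For each $j$ choose $R_j>j$ with $w(R_j)\ge2w(j)$, and set
$$
\Phi_j=\sum_{L=j}^{R_j-1}p_L\Psi_L,\qquad p_L=\frac{d_{L+1}}{w(R_j)-w(j)} .
$$
The weights $p_L$ sum to $1$, and $\sum_Lp_L\E\|\tau^N_{L+1}\|_2^2\le2\kappa_{R_j}$. Write $(\xi^{N,j},\Theta^{N,j})=\Phi_j(Y^N)$. By Proposition \ref{stab} and convexity, for all $N$ and all $z\le j$,
\begin{equation}\label{approx}
\E\|\Theta^N-\Theta^{N,j}\|_2^2\le2\kappa_{R_j},\qquad\E\sup_{t\le T}|\xi^N_t(z)-\xi_t^{N,j}(z)|^2\le2C_z^2\kappa_{R_j}.
\end{equation}

\emph{Passage to the limit.} Give $D$ a complete Skorohod metric dominated by the uniform distance, and give $D^\N\times D^\N\times L^2([0,T],\HH)$ a corresponding complete product metric. In this space consider
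$$
Z^N=(Y^N,\xi^N,\Theta^N),\qquad Z^{N,j}=(Y^N,\Phi_j(Y^N)),\qquad Z^{\infty,j}=(Y,\Phi_j(Y)).
$$
Since $Y$ is continuous, $Z^{N,j}\Longrightarrow Z^{\infty,j}$ for each $j$. By \eqref{approx}, the Prohorov distance between the laws of $Z^N$ and $Z^{N,j}$ tends to zero as $j\to\infty$, uniformly in $N$. Hence the laws of $Z^N$ form a Cauchy sequence. Their limit, the law of $(Y,\xi,\Theta)$ say, is also the limit of the laws of $Z^{\infty,j}$.

Each $Z^{\infty,j}$ is a continuous linear image of $Y$. So $(Y,\xi,\Theta)$ is centred Gaussian, and $\xi$ has continuous paths. For each $z$, equation \eqref{lin} involves only $\Theta$ and finitely many coordinates, and it passes to the limit from $Z^N$. Finally, \eqref{bc} follows from \eqref{kappa} by Fatou's lemma.
\end{proof}

If $K(1,1)\mu_0(1)>0$, the process $\xi(1)$ has non-zero quadratic variation, so the order $N^{-1/2}$ in Theorem \ref{rate} is attained. A kernel satisfying \eqref{half} also satisfies \eqref{class} with $\beta=1/2$. Together with Proposition \ref{slow}, this shows that $\min\{1/2,1-\beta\}$ is the exact exponent of convergence for the class \eqref{class}, for every $\beta\in[0,1)$.

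\end{document}
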